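\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Rp}{\mathcal{R}^+}
\newcommand{\Mp}{\mathcal{M}^+_{x_0}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\EG}{\underline{E}\Gamma}

\title{Delocalised geometric cycles and spaces of\\ positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a closed spin manifold $M$ of dimension $d\geq 13$ carrying a metric of positive scalar curvature, and with no hypothesis on its fundamental group $\Gamma$, we prove that the secondary index map
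\[
\pi_k(\Rp(M))\longrightarrow KO_{d+k+1}(C^*\Gamma),\qquad k\geq 1,
\]
rationally reaches the image of the Baum--Connes assembly map in all homological degrees up to $d+k-7$. This includes the delocalised classes, which are attached to the elements of finite order of $\Gamma$. The earlier results for $k\geq1$ reach only the classes that come from free actions.

In particular, the rational surjectivity theorem of Ebert and Randal-Williams extends, in these dimensions, to groups with torsion. For finite $\Gamma$ and $d\geq 12$ the secondary index map is rationally surjective for every $k\geq1$. The new classes survive in the observer moduli space.

The proof multiplies a family of metrics by a geometric cycle on which the group does not act freely, and then removes the singular set without changing the index. The classes obtained are identified by the fixed point formula.
\end{abstract}

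\tableofcontents

\section{Introduction}

Let $M$ be a closed connected spin manifold of dimension $d$ with fundamental group $\Gamma$, and let $\Rp(M)$ be the space of its metrics of positive scalar curvature (psc). For $g_0\in\Rp(M)$, a construction going back to Hitchin \cite{Hi} gives the secondary index map, or index difference,
\begin{equation}\label{alpha}
\alpha_M:\pi_k(\Rp(M),g_0)\longrightarrow KO_n(C^*\Gamma),\qquad n=d+k+1,
\end{equation}
where $C^*\Gamma$ is the maximal real group $C^*$-algebra. A basic problem about $\Rp(M)$ is to find the image of this map. The natural groups to compare it with are the images of the two assembly maps
\[
\nu:KO_n(B\Gamma)\longrightarrow KO_n(C^*\Gamma),\qquad
\mu:KO_n^\Gamma(\EG)\longrightarrow KO_n(C^*\Gamma).
\]
The first accounts for free actions of $\Gamma$ and the second for all proper actions.

For $d\geq6$ and trivial $\Gamma$, Botvinnik, Ebert and Randal-Williams \cite{BERW} proved that (\ref{alpha}) is rationally surjective, following earlier work of Hanke, Schick and Steimle \cite{HSS}. Ebert and Randal-Williams \cite{ERW} extended this, for large $k$ and the reduced algebra, to \emph{torsion-free} groups of finite rational homological dimension that satisfy the Baum--Connes conjecture. The classes constructed in these papers all lie in the image of $\nu$.

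Torsion in $\Gamma$ has been exploited for $k=0$, by Botvinnik and Gilkey \cite{BG}, Piazza and Schick \cite{PS}, Weinberger and Yu \cite{WY}, B\'arcenas and Zeidler \cite{BZ}, and Xie, Yu and Zeidler \cite{XYZ}. The last paper reaches the rational image of $\mu$ up to a homological degree that depends on $d$. These results are about concordance or bordism classes of metrics. Two problems remain for $k\geq1$, and to our knowledge they were open even for $\Gamma=\Z/2$:
\begin{enumerate}
\item Decide whether the image of $\alpha_M$ contains the part of the rational image of $\mu$ that does not come from $\nu$. For finite $\Gamma$, this asks whether $\alpha_M$ is rationally surjective.
\item Decide whether torsion in $\Gamma$ contributes in this way to the higher homotopy groups of the moduli space of psc metrics.
\end{enumerate}
We answer both questions affirmatively in high dimensions.

Our starting point is the description of the left-hand side of the assembly map developed by Carrillo Rouse, Wang and Wang \cite{CWW}, after Baum and Connes \cite{BC}. There a class is a manifold with a proper action. Its Chern character is an integral over the fixed point sets of the elliptic (finite order) elements, with values in
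\[
H_*(\Gamma,F\Gamma)=\bigoplus_{(\gamma)\ \text{elliptic}}H_*(\Gamma_\gamma;\C),
\]
where $\Gamma_\gamma$ is the centralizer of $\gamma$. A delocalised class therefore needs fixed points, while the universal cover of $M$ has none. We show that a cycle with fixed points can nevertheless be used as a \emph{multiplier} on families of psc metrics on manifolds.

Let $\Phi_r\subset KO_n^\Gamma(\EG)\otimes\Q$ be the part of homological degree at most $r$, defined in Section~\ref{secdeloc}. The union of the $\Phi_r$ is the whole group. The main result is the following.

\begin{theorem}[Delocalised secondary indices]\label{main}
Let $M$ be a closed connected spin manifold of dimension $d$ with fundamental group $\Gamma$. Let $g_0\in\Rp(M)$, $k\geq1$ and $n=d+k+1$. The $\Q$-span of the image of $\alpha_M$ in $KO_n(C^*\Gamma)\otimes\Q$ contains
\begin{enumerate}
\item $\mu(\Phi_{n-8})$, if $d\geq13$;
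\item $\mu(\Phi_0)$, if $d\geq12$, or if $d\geq10$ and $n\equiv0 \bmod 4$.
\end{enumerate}
\end{theorem}

No assumption is made on $\Gamma$ or on the component of $g_0$. When the assembly map is onto, we get the following answer to the first problem.

\begin{corollary}[Rational surjectivity]\label{surj}
Let $M$, $g_0$ and $k$ be as above.
\begin{enumerate}
\item If $\Gamma$ is finite and $d\geq12$, then $\alpha_M$ is rationally surjective.
\item Suppose that the reduced Baum--Connes assembly map of $\Gamma$ is rationally surjective, and that $H_s(\Gamma_\gamma;\Q)=0$ for all $s>r$ and all elliptic $\gamma$. If $d\geq13$ and $d+k\geq r+7$, then $\pi_k(\Rp(M),g_0)\to KO_n(C_r^*\Gamma)$ is rationally surjective.
\end{enumerate}
\end{corollary}

For the second problem we use the observer moduli space $\Mp(M)$. This is the quotient of $\Rp(M)$ by the diffeomorphisms that fix a point $x_0$ and its tangent space. For finite $\Gamma$, let $r_\pm(\Gamma)$ be the dimension of the space of class functions with $f(\gamma^{-1})=\pm f(\gamma)$.

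\begin{theorem}[Moduli spaces]\label{moduli}
Let $k\geq2$, and let $\Phi$ be $\Phi_{n-8}$ or $\Phi_0$, under the corresponding hypothesis of Theorem~\ref{main}. The rank of $\pi_k(\Mp(M),[g_0])$ is at least the dimension of the image of $\mu(\Phi)$ in $\operatorname{coker}(\nu)\otimes\Q$. In particular:
\begin{enumerate}
\item if $\Gamma$ is any group with torsion, $d\geq10$ and $n\equiv 0\bmod 4$, the rank is positive;
\item if $\Gamma$ is finite and $d\geq12$, the rank is at least $r_+(\Gamma)-1$ for $n\equiv0\bmod4$, and at least $r_-(\Gamma)$ for $n\equiv2\bmod 4$.
\end{enumerate}
\end{theorem}

We now describe the proof. The new step is Theorem~\ref{product}. Take a family $g$ of psc metrics on a manifold $X$, and a closed spin manifold $Y$ with an action of a finite group $C$. The product family on $X\times Y$ has index difference $\alpha(g)\times\Ind_C(Y)$, but it lives on a non-free $C$-manifold. If the singular set of $Y$ has a psc neighbourhood $N$, we deform the family until it is constant on $X\times N$. We can then exchange $N$ for a free $C$-manifold at no cost in the index. Section~\ref{secpush} moves the resulting family to the given manifold $M$. Section~\ref{secfix} shows, by the fixed point formula, that cycles $Y$ of dimensions $4$ and $6$ give all the multipliers that are needed. Section~\ref{secproof} assembles these facts over the centralizers of $\Gamma$.

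Several ingredients come from earlier work. The families $g$ are supplied by \cite{BERW,ERW}. Cutting the singular set out of a non-free spin manifold is an idea from Stolz's work on the stable Gromov--Lawson--Rosenberg conjecture \cite{St}. The cycles of Section~\ref{secfix} are fillings of the lens spaces and lens space bundles used in \cite{BG}. Products with classes from centralizers are the basis of Matthey's delocalisation \cite{Ma}, and they are used for $k=0$ in \cite{BZ,XYZ}. Other product formulas for secondary invariants appear in \cite{Ze}.

\section{Preliminaries}

\subsection{The index difference for proper actions}

Let $\Lambda$ be a countable discrete group. Let $Z$ be a spin manifold with a proper cocompact action of $\Lambda$; actions are always assumed to be lifted to the spin structure. Fix an invariant metric. The compactly supported sections of the Clifford-linear spinor bundle complete to a graded Hilbert $C^*\Lambda$-module. On this module the Dirac operator $D$ is regular and self-adjoint, with compact resolvent. Its class is the index $\Ind_\Lambda(Z)\in KO_{\dim Z}(C^*\Lambda)$. If $\scal\geq\kappa>0$, the Lichnerowicz formula gives $D^2\geq\kappa/4$.

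By a \emph{family} on $Z$ we mean a continuous map $b\mapsto g_b$ from $S^k$, $k\geq1$, to the space of invariant psc metrics. Let $b_0$ be the base point of $S^k$. Extend $g$ linearly over the cone $D^{k+1}$, with value $g_{b_0}$ at the centre. The resulting Dirac operators are invertible over $S^k$, so they define
\[
\alpha(g)\in KO^{-\dim Z}(D^{k+1},S^k;C^*\Lambda)=KO_{\dim Z+k+1}(C^*\Lambda).
\]
This class depends only on the free homotopy class of $g$. It vanishes for constant families, is additive under disjoint union, and defines a homomorphism on $\pi_k$.

If $X$ is a closed spin manifold with a map to $B\Lambda$, we apply this to the associated covering. The class is then natural for homomorphisms $\Lambda\to\Lambda'$. Up to a sign convention it is the index difference of \cite{BERW,ERW}, and (\ref{alpha}) is the case of the universal cover.

We need two formal properties. The first is well known for free actions. A proof that covers proper actions is given in Appendix~\ref{applocal}.

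\begin{lemma}[Locality]\label{local}
Let
\[
Z=P\cup(\Sigma\times[0,1])\cup N,\qquad Z'=P\cup(\Sigma\times[0,1])\cup N'
\]
be invariant decompositions of proper cocompact spin $\Lambda$-manifolds, with the same action and spin structure on the common part. Let $g$ and $g'$ be families on $Z$ and $Z'$. Suppose that they agree on the common part, are independent of $b$ outside $P$, and are products on $\Sigma\times[0,1]$. Then $\alpha(g)=\alpha(g')$.
\end{lemma}

\begin{lemma}[Riemannian products]\label{riem}
Let $g$ be a family on a closed spin manifold $X$ with a map to $BG$. Let $Y$ be a closed spin manifold with an action of a finite group $C$. Let $h$ be an invariant metric on $Y$ such that every $g_b+h$ is psc. Then
\[
\alpha(g+h)=\alpha(g)\times\Ind_C(Y)\in KO_*(C^*(G\times C)).
\]
\end{lemma}

\begin{proof}
The Dirac operator of the product is $D_b\hat\otimes1+1\hat\otimes D_Y$, with square $D_b^2\hat\otimes1+1\hat\otimes D_Y^2$. Split the $L^2$-spinors of $Y$ into $\ker D_Y$ and its orthogonal complement. Both are invariant under $C$ and under the Clifford action. On the summand given by the complement, the operator is invertible over all of $D^{k+1}$, so it contributes zero. On the other summand the operator is $D_b\hat\otimes1$, and its class is $\alpha(g)\times[\ker D_Y]$.
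\end{proof}

\subsection{Results on psc metrics}

For $j\geq3$, fix a torpedo metric $g_{tor}$ on $\R^j$ in the sense of \cite{EF}. It is rotationally symmetric and psc, and outside a ball it is a cylinder over the unit sphere. A \emph{torpedo disc} is a closed ball whose interior contains the non-cylindrical part. The double torpedo metric $g_{dt}$ on $S^j$ is obtained by writing $S^j=D_+\cup D_-$, where $D_\pm$ are torpedo discs that overlap in a cylinder.

\begin{theorem}[Chernysh \cite{Ch}, Walsh \cite{Wal}; see \cite{EF}]\label{chernysh}
Let $Q$ and $M$ be closed manifolds and let $\varphi:Q\times\R^j\to M$ be an open embedding, with $j\geq3$. Let $h$ be a metric on $Q$ such that $h+g_{tor}$ is psc, and let $D^j$ be a torpedo disc. Let $\Rp(M,\varphi)$ be the space of psc metrics whose pullback equals $h+g_{tor}$ on $Q\times D^j$. Then the inclusion $\Rp(M,\varphi)\to\Rp(M)$ is a weak homotopy equivalence.
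\end{theorem}

The next lemma is the usual stretching argument \cite{GL,EF}. It holds because the scalar curvature of the stretched metric differs from that of its slices by $O(1/L)$.

\begin{lemma}\label{stretch}
Let $m_y(u)$, $u\in[0,1]$, be smooth paths of psc metrics on a closed manifold. Suppose that they depend continuously, with all derivatives, on $y$ in a compact space. Then, for $L$ large, the metric $m_y(t/L)+dt^2$ on the product with $[0,L]$ is psc for all $y$.
\end{lemma}

Finally, we use the following special case of the main theorem on torsion-free groups. For trivial $G$ it is \cite[Theorem A]{BERW}.

\begin{theorem}[{\cite[Theorem A]{ERW}}]\label{erw}
Let $G$ be a group that satisfies the Baum--Connes conjecture and has a finite classifying complex of dimension at most $r$. Let $X$ be a closed connected spin manifold of dimension $e\geq6$ with fundamental group $G$, and let $g_X\in\Rp(X)$. If $k\geq1$ and $e+k+1\geq r+4$, then the index differences of the elements of $\pi_k(\Rp(X),g_X)$ span $KO_{e+k+1}(C_r^*G)\otimes\Q$.
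\end{theorem}

\subsection{The delocalised decomposition}\label{secdeloc}

Let $C\subset\Gamma$ be a finite cyclic subgroup, with centralizer $\Gamma_C$. Let $m_C:\Gamma_C\times C\to\Gamma$ be the multiplication. The exterior product, followed by induction along $m_C$, is a pairing
\[
KO_a(B\Gamma_C)\otimes KO_{b}(\R C)\longrightarrow KO^\Gamma_{a+b}(\EG),\qquad x\otimes\rho\mapsto x\cdot\rho .
\]
It satisfies
\begin{equation}\label{muprod}
\mu(x\cdot\rho)=(m_C)_*\bigl(\nu(x)\times\rho\bigr).
\end{equation}
Identify $H_s(\Gamma_C;\Q)$ with the rational stable homotopy group of $(B\Gamma_C)_+$, and map it to $KO_s(B\Gamma_C)\otimes\Q$ by the unit of $KO$.

\begin{definition}
The subspace $\Phi_r\subset KO^\Gamma_n(\EG)\otimes\Q$ is spanned by the products $x\cdot\rho$ with $C\subset \Gamma$ finite cyclic, $s\leq r$, $x\in H_s(\Gamma_C;\Q)$ and $\rho\in KO_{n-s}(\R C)\otimes\Q$.
\end{definition}

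L\"uck's equivariant Chern character \cite{Lu} is an isomorphism assembled from these products. Hence
\begin{equation}\label{exhaust}
KO_n^\Gamma(\EG)\otimes\Q=\bigcup_r\Phi_r .
\end{equation}
Let $F^\pm\Gamma$ be the $\pm1$-eigenspaces of $\gamma\mapsto\gamma^{-1}$ on the vector space $F\Gamma$ spanned by the elliptic elements. In the notation of \cite{BC,CWW}, the real form of the Chern character (see \cite{BZ,XYZ}) reads
\begin{equation}\label{realchern}
\Phi_r\otimes\C\;\cong\bigoplus_{\substack{s\leq r\\ s\equiv n\ (4)}}H_s(\Gamma,F^+\Gamma)\ \oplus\bigoplus_{\substack{s\leq r\\ s\equiv n-2\ (4)}}H_s(\Gamma,F^-\Gamma).
\end{equation}
The classes that come from $KO_n(B\Gamma)$ form the summand of the identity element.

\section{Multiplication by non-free geometric cycles}

\begin{definition}
Let $C$ be a finite group. An \emph{admissible $C$-cycle} is a closed spin $C$-manifold with an invariant decomposition $Y=Y_0\cup_\Sigma N$ along a hypersurface, such that
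\begin{itemize}
\item $C$ acts freely on $Y_0$, and
\item $N$ carries an invariant psc metric $h_N$ that is a product $h_\Sigma+dt^2$ near $\Sigma$.
\end{itemize}
The piece $N$ may be empty.
\end{definition}

No curvature condition is imposed on $Y_0$, so $\Ind_C(Y)$ need not vanish. Let $V$ be the double of $Y_0/C$. It is a closed spin manifold with a map to $BC$.

\begin{theorem}[Multiplication by admissible cycles]\label{product}
Let $X$ be a closed spin manifold with a map to $BG$, and let $g$ be a family on $X$ with $g_{b_0}=g_X$. Let $Y$ be an admissible $C$-cycle. Then there are a metric $h_V$ on $V$ and a family $H$ on $X\times V$ such that $H_{b_0}=g_X+h_V$ and
\[
\alpha(H)=\alpha(g)\times\Ind_C(Y)\in KO_*(C^*(G\times C)).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: a deformation over $N$.}
Extend $h_N$ to an invariant metric $h$ on $Y$ that is a product near $\Sigma$. Put
\[
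g_{b,\tau}=(1-\tau)g_b+\tau g_X,\qquad 0\leq \tau\leq1 .
\]
These metrics need not be psc. By compactness there are $0<\varepsilon<\lambda$ such that
\begin{itemize}
\item $g_b+\lambda^2h$ is psc on $X\times Y$ for all $b$, and
\item $g_{b,\tau}+\varepsilon^2h_N$ is psc on $X\times N$ for all $b$ and $\tau$.
\end{itemize}
Indeed, the first holds for large $\lambda$ because the $g_b$ are psc. The second holds for small $\varepsilon$ because $h_N$ is psc.

Choose smooth functions $\ell:[0,1]\to[\varepsilon,\lambda]$ and $\tau:[0,1]\to[0,1]$ with
\[
\ell(0)=\lambda,\qquad \ell|_{[1/2,1]}=\varepsilon,\qquad \tau|_{[0,1/2]}=0,\qquad\tau(1)=1 .
\]
On $X\times N$ consider the metrics
\[
p_b(u)=g_{b,\tau(u)}+\ell(u)^2h_N .
\]
For $u\leq1/2$ both factors are psc. For $u\geq1/2$ the sum is psc by the choice of $\varepsilon$. Since $h_N$ is a product near $\Sigma$, the restrictions
\[
\bar p_b(u)=g_{b,\tau(u)}+\ell(u)^2h_\Sigma
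\]
to $X\times\Sigma$ are also psc. The end point $p_b(1)=g_X+\varepsilon^2h_N$ does not depend on $b$.

\textbf{Step 2: extension to $X\times Y$.}
Let $f:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Apply Lemma~\ref{stretch} to the paths $u\mapsto\bar p_b(\sigma f(u))$, with parameters $(b,\sigma)\in S^k\times[0,1]$. It gives one length $L$ that works for all of them. Write $Y=Y_0\cup(\Sigma\times[0,L])\cup N$ and define
\[
g^\sigma_b=
\begin{cases}
g_b+\lambda^2h&\text{on }X\times Y_0,\\
\bar p_b\bigl(\sigma f(t/L)\bigr)+dt^2&\text{on }X\times\Sigma\times[0,L],\\
p_b(\sigma)&\text{on }X\times N.
\end{cases}
\]
The pieces are products near the two junctions and have the same cross-sections there. They fit together after a reparametrisation of the collar coordinate, which can be chosen continuously in $\sigma$ and independently of $b$. Thus $g^\sigma$ is a homotopy of $C$-invariant psc families on $X\times Y$.

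For $\sigma=0$ the family is $g_b+h'$, where $h'$ is $\lambda^2h$ with a cylinder inserted. Homotopy invariance and Lemma~\ref{riem} give
\begin{equation}\label{step2}
\alpha(g^1)=\alpha(g^0)=\alpha(g)\times\Ind_C(Y).
\end{equation}

\textbf{Step 3: removal of the singular set.}
The family $g^1$ is independent of $b$ on $X\times N$ and near the end $t=L$ of the neck. Put $Y_1=Y_0\cup(\Sigma\times[0,L])$. Since $g_{b_0,\tau}=g_X$ for all $\tau$, the restriction of $g^1_{b_0}$ to $X\times Y_1$ has the form $g_X+h_1$. Here $h_1$ is an invariant metric on $Y_1$ that equals $\varepsilon^2h_\Sigma+dt^2$ near the boundary.

Let $\widetilde V$ be the double of $Y_1$. It is a free spin $C$-manifold with quotient $V$. Define a family $H$ on $X\times\widetilde V$ by taking $g^1_b$ on the first half and the fixed psc metric $g_X+h_1$ on the second half. It descends to $X\times V$. Its value at $b_0$ is $g_X+h_V$, where $h_V$ is induced by the double of $h_1$.

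The families $H$ and $g^1$ agree over $Y_1$ and are constant over the remaining piece. Lemma~\ref{local}, applied with $\Lambda=G\times C$, gives $\alpha(H)=\alpha(g^1)$. Together with (\ref{step2}) this proves the theorem.
\end{proof}

\section{Pushforward to a prescribed manifold}\label{secpush}

The family of Theorem~\ref{product} lives on an auxiliary manifold. We now transport such families to $M$, and into the component of $g_0$. The first lemma is the bordism invariance of the space of psc metrics \cite{Ch,Wal,EF}, with the index difference carried along as in \cite{ERW}.

\begin{lemma}\label{bordism}
Let $M$ and $M'$ be closed connected spin manifolds of dimension $d\geq10$, with maps to $B\Gamma$ that induce isomorphisms on $\pi_1$. Suppose that they define the same class in $\Omega^{spin}_d(B\Gamma)$. For every $g_0\in\Rp(M)$ there is $g_0'\in\Rp(M')$ such that $\pi_k(\Rp(M),g_0)$ and $\pi_k(\Rp(M'),g'_0)$ have the same image under $\alpha$.
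\end{lemma}

\begin{proof}
Let $W$ be a spin bordism over $B\Gamma$ from $M$ to $M'$. After surgeries on $0$-spheres and circles, $W$ is connected and $\pi_1W=\Gamma$. Then $\pi_2(W,M)$ is a finitely generated $\Z\Gamma$-module, being the first nonzero homology of the pair of universal covers. It is the cokernel of $\pi_2M\to\pi_2W$. Since $W$ is spin, embedded $2$-spheres have trivial normal bundle. So finitely many surgeries kill this cokernel, and likewise the one for $M'$.

Both $(W,M)$ and $(W,M')$ are now $2$-connected. By handle trading \cite{Wa}, $W$ has a handle decomposition with indices between $3$ and $d-2$. We may therefore assume that $M'$ arises from $M$ by one surgery on $S^p\times D^{d-p}$, with $2\leq p\leq d-3$.

Let $\varphi$ and $\varphi'$ be the surgery embeddings in $M$ and $M'$. Both have codimension at least $3$. Use the unit round metrics on their core spheres. Exchanging $S^p\times D^{d-p}$ for $D^{p+1}\times S^{d-p-1}$, each with its standard psc metric, identifies $\Rp(M,\varphi)$ with $\Rp(M',\varphi')$. By Lemma~\ref{local} this identification preserves $\alpha$. By Theorem~\ref{chernysh} the two spaces are weakly equivalent to $\Rp(M)$ and $\Rp(M')$.
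\end{proof}

\begin{proposition}[Pushforward of families]\label{push}
Let $M$ be a closed connected spin manifold of dimension $d\geq10$ with fundamental group $\Gamma$, and let $g_0\in\Rp(M)$. Let $Q$ be a closed spin manifold of dimension $d-j$, $j\geq3$, with a map to $B\Gamma$. Let $H$ be a family on $Q\times S^j$ with $H_{b_0}=h_Q+g_{dt}$ for some metric $h_Q$ on $Q$. Then $\alpha(H)\in KO_{d+k+1}(C^*\Gamma)$ lies in $\alpha_M\bigl(\pi_k(\Rp(M),g_0)\bigr)$.
\end{proposition}

\begin{proof}
The manifold $Q\times S^j$ bounds $Q\times D^{j+1}$ over $B\Gamma$. So $M\sqcup(Q\times S^j)$ is bordant to $M$. Connect its components by $0$-surgeries. The resulting fundamental group is finitely generated and maps onto the finitely presented group $\Gamma$. Hence the kernel is normally generated by finitely many elements. Kill them by surgeries on circles, framed so that the spin structure extends.

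The complement of $Q\times D_+$ in $Q\times S^j$ carries the fundamental group of each component. So all these surgeries can be done away from a neighbourhood of $Q\times D_+$. We obtain a manifold $M'\supset Q\times D_+$ to which Lemma~\ref{bordism} applies. It is enough to realise $\alpha(H)$ in $\pi_k(\Rp(M'),g_0')$.

We now use Theorem~\ref{chernysh} twice. First, after moving $g_0'$ along a path, we may assume that it equals $h_Q+g_{dt}$ on $Q\times D_+$. Second, after a based homotopy of $H$, we may assume that $H_b=h_Q+g_{dt}$ on $Q\times D_-$ for all $b$.

Define $H'_b$ on $M'$ to be $H_b$ on $Q\times D_+$ and $g'_0$ elsewhere. The two prescriptions match, because both metrics are standard on the cylinder $Q\times(D_+\cap D_-)$. The family $H'$ is based at $g'_0$, and $\alpha(H')=\alpha(H)$ by Lemma~\ref{local}.
\end{proof}

\section{The fixed point formula and admissible cycles for cyclic groups}\label{secfix}

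The next statement is a form of the eta invariant computations of \cite{BG}; compare also \cite{XYZ}. We prove it in terms of closed cycles.

\begin{proposition}\label{span}
Let $C$ be a finite cyclic group and let $q\in\{4,6\}$. The indices of the admissible $C$-cycles of dimension $q$ span $KO_q(\R C)\otimes\Q$.
\end{proposition}

\begin{proof}
Put $l=q/2$. Say that a function on a subset of $C$ has \emph{parity} $l$ if $f(\gamma^{-1})=(-1)^lf(\gamma)$. The algebra $\R C$ is a product of copies of $\R$ and $\C$. Counting them shows that $\dim KO_q(\R C)\otimes\Q$ equals the dimension of the space of functions of parity $l$ on $C$. It therefore suffices to find that many admissible cycles whose complexified indices have linearly independent characters.

\textbf{Step 1: the cycles.}
Suppose that $m=|C|>1$, and let $\chi$ be a faithful character of $C$. Let $F$ be a point if $q=4$, and $S^2$ if $q=6$. Let $\mathcal L$ be a complex line bundle on $F$, of degree one if $F=S^2$. Let $N_\chi$ be the disc bundle of $\mathcal L\oplus\mathcal L^{-1}$, with $C$ acting on the fibres by $\chi\oplus\chi^{-1}$.

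The structure group and the action both lie in the maximal torus of $SU(2)$. Hence $N_\chi$ is a spin $C$-manifold. The action is free away from the zero section. A connection metric with sufficiently small torpedo fibres is invariant and psc, and it is a product near the boundary.

The group $\Omega^{spin}_{q-1}(BC)$ is finite. So for some $w\geq1$, the union of $w$ copies of $\partial N_\chi/C$ bounds over $BC$. Glue the $C$-cover of a null-bordism to $w$ copies of $N_\chi$. This gives an admissible cycle $Y_\chi$.

\textbf{Step 2: their characters.}
Let $\gamma$ generate $C$, and write $\chi(\gamma)=e^{2\pi ix}$ with $0<x<1$. Its fixed set is $w$ copies of $F$. Put $y=c_1(\mathcal L)$. The fixed point formula for the Dirac operator \cite{AS} gives
\[
\Ind_C(Y_\chi)(\gamma)=\pm w\int_F\frac{1}{2-e^{2\pi ix+y}-e^{-2\pi ix-y}} .
\]
The sign does not depend on $x$, since the lift to the spin structure is given by $SU(2)$. For $q=4$ the integral is
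\[
\frac1{4\sin^2\pi x}=\frac1{4\pi^2}\sum_{t\in\Z}(x+t)^{-2}.
\]
For $q=6$ it is $(2\pi i)^{-1}$ times the derivative of this function. In both cases
\[
\Ind_C(Y_\chi)(\gamma)=c_\chi\sum_{t\in\Z}(x+t)^{-l},
\]
with a constant $c_\chi\neq0$.

Identify the generators of $C$ with $(\Z/m)^\times$. As $\chi$ varies, we obtain nonzero multiples of all the multiplicative translates of
\[
f(a)=\sum_{t\equiv a \bmod m}t^{-l}.
\]
For a Dirichlet character $\psi$ modulo $m$,
\[
\sum_{a\in(\Z/m)^\times}\psi(a)f(a)=\bigl(1+(-1)^l\psi(-1)\bigr)L(l,\psi).
\]
Since $l\geq2$, the Euler product shows that $L(l,\psi)\neq0$. So the Fourier coefficient is nonzero exactly when $\psi(-1)=(-1)^l$. Hence the characters of the $Y_\chi$, restricted to the generators of $C$, span all functions of parity $l$ on that set.

\textbf{Step 3: subgroups.}
Apply Steps 1 and 2 to each nontrivial subgroup $C'\subset C$, and induce the cycles up to $C$. The induced cycles are admissible. Their characters vanish outside $C'$, and they span the functions of parity $l$ on the generators of $C'$.

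It remains to treat the trivial subgroup. For $q=4$, use the free cycle $C\times K3$, whose character is nonzero only at the identity. For $q=6$ nothing is needed, because odd functions vanish at the identity. This system of characters is block triangular for the inclusion order on subgroups. Its span therefore has the required dimension.
\end{proof}

\section{The secondary index map and the assembly map}\label{secproof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We must realise $\mu(x\cdot\rho)$, where $C\subset\Gamma$ is finite cyclic, $x\in H_s(\Gamma_C;\Q)$ and $\rho\in KO_{n-s}(\R C)\otimes\Q$. Here $s\leq n-8$ in the first case of the theorem, and $s=0$ in the second.

\textbf{Step 1: degrees.}
If $n-s$ is odd then $\rho=0$. Otherwise choose $q\in\{4,6\}$ with $q\equiv n-s\bmod4$, and put $e=d-q$. In the first case,
\begin{equation}\label{range}
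e\geq7,\qquad \max(s,3)\leq n-q-4 .
\end{equation}
For $q=6$ this uses that $s\leq n-8$ and $s\equiv n-2 \bmod 4$ force $s\leq n-10$. In the second case $e\geq6$.

The class $x$ comes from a finite connected simplicial complex $K\to B\Gamma_C$ of dimension at most $s$. Rational $KO$-theory is $4$-periodic. Moving a power of the periodicity class from one factor to the other, we may assume that
\[
x\in KO_{n-q}(K)\otimes\Q,\qquad\rho\in KO_q(\R C)\otimes\Q .
\]

\textbf{Step 2: a torsion-free group that carries $x$.}
If $s=0$, let $G$ be the trivial group. If $s>0$, use Leary's metric Kan--Thurston theorem \cite{Le}. It gives a finite locally CAT(0) cube complex $BG$ of dimension at most $\max(s,3)$, and a map $BG\to K$ that is an isomorphism on homology. This map is then an isomorphism on $KO_*$. So $x$ lifts to $x'\in KO_{n-q}(BG)\otimes\Q$. The composite $BG\to B\Gamma_C$ is induced by a homomorphism $\phi:G\to\Gamma_C$.

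The group $G$ acts properly on a CAT(0) cube complex, so it has the Haagerup property \cite{NR}. By \cite{HK}, and \cite{BK} for the passage to the real case, its maximal and reduced assembly maps are both isomorphisms. In particular $KO_*(C^*G)\cong KO_*(C^*_rG)$.

\textbf{Step 3: families for $G$.}
If $s=0$, let $U$ be a point and $j=e$. If $s>0$, let $j=3$ and let $U$ be a closed connected spin manifold of dimension $e-3\geq4$ with fundamental group $G$. Put $X=U\times S^j$. Choose a metric $h_U$ large enough that $g_X=h_U+g_{dt}$ is psc.

We have $e+k+1=n-q$. Theorem~\ref{erw} applies, by (\ref{range}) if $s>0$ and with $r=0$ if $s=0$. So $\nu(x')$ is a rational linear combination of classes $\alpha(g)$, where the $g$ are families on $X$ based at $g_X$. By Proposition~\ref{span}, $\rho$ is a rational linear combination of indices of admissible $C$-cycles $Y$ of dimension $q$.

Let $\theta=m_C\circ(\phi\times\mathrm{id}):G\times C\to\Gamma$. By (\ref{muprod}) and the naturality of $\nu$, the class $\mu(x\cdot\rho)$ is a rational linear combination of classes
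\begin{equation}\label{generator}
\theta_*\bigl(\alpha(g)\times\Ind_C(Y)\bigr).
\end{equation}

\textbf{Step 4: realisation on $M$.}
Theorem~\ref{product} gives a family $H$ on $X\times V$ with index difference $\alpha(g)\times\Ind_C(Y)$. Put $Q=U\times V$, and map it to $B\Gamma$ using $\theta$. After reordering the factors, $H$ is a family on $Q\times S^j$ based at $(h_U+h_V)+g_{dt}$. This manifold has dimension $e+q=d$. The index difference of $H$ over $C^*\Gamma$ is (\ref{generator}), up to sign. By Proposition~\ref{push} it lies in the image of $\alpha_M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surj}]
For finite $\Gamma$ the map $\mu$ is an isomorphism. The centralizers have no rational homology in positive degrees, so $\Phi_0$ is the whole group by (\ref{exhaust}). This gives the first assertion.

In the second, $\Phi_r$ is the whole group and $r\leq n-8$. Apply Theorem~\ref{main} and compose with $C^*\Gamma\to C^*_r\Gamma$.
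\end{proof}

\subsection{The observer moduli space}

\begin{proof}[Proof of Theorem \ref{moduli}]
The group $\mathrm{Diff}_{x_0}(M)$ acts freely on $\Rp(M)$, and the quotient map is a principal bundle; see \cite{BHSW}. So there is an exact sequence
\[
\pi_k(\mathrm{Diff}_{x_0}(M))\longrightarrow\pi_k(\Rp(M),g_0)\longrightarrow\pi_k(\Mp(M),[g_0]).
\]
We claim that $\alpha_M$ maps the image of the first group into the image of $\nu$.

Let $f:S^k\to\mathrm{Diff}_{x_0}(M)$ be a based map. It lifts to the universal cover and to the spin structure. The $M$-bundle $E\to S^{k+1}$ with clutching function $f$ is therefore a closed spin manifold over $B\Gamma$. The Dirac operators of the metrics $f_b^*g_0$ are all conjugate to that of $g_0$. Hence $\alpha(f^*g_0)$ is, up to sign, the family index of $E\to S^{k+1}$, trivialised over one hemisphere and evaluated on the fundamental class of $S^{k+1}$. By functoriality of wrong-way maps for $E\to S^{k+1}\to\mathrm{pt}$, this is the index $\nu[E]$ of the total space. The claim follows.

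Thus $\alpha_M$ induces a homomorphism from a subgroup of $\pi_k(\Mp(M),[g_0])$ to $\operatorname{coker}\nu$. Theorem~\ref{main} now gives the general bound.

For the first special case, let $C\neq1$ be a finite cyclic subgroup. The trivial representation of $C$, shifted by periodicity to degree $n$, defines an element of $\mu(\Phi_0)$. On this element the augmentation trace and the canonical trace of $C^*\Gamma$ take nonzero values in the ratio $|C|:1$. On the image of $\nu$ they agree, by Atiyah's $L^2$-index theorem \cite{At}. So the element is nonzero in $\operatorname{coker}(\nu)\otimes\Q$.

For finite $\Gamma$, the dimension of $KO_n(\R\Gamma)\otimes\Q$ is $r_+(\Gamma)$ if $n\equiv0\bmod4$, and $r_-(\Gamma)$ if $n\equiv2\bmod 4$. The rational image of $\nu$ has dimension $1$ and $0$ respectively. This gives the second special case.
\end{proof}

\begin{example}
The group $\pi_{4i}(\Rp(\R P^{11}))$ has rank at least $2$ for every $i\geq1$. For a $13$-dimensional lens space with fundamental group of odd order $m$, the group $\pi_k(\Rp)$ has rank at least $(m+1)/2$ for $k\equiv2\bmod4$. It has rank at least $(m-1)/2$ for positive $k\equiv0\bmod4$. The image of $\nu$ accounts for rank $1$, $1$ and $0$ in these three cases.
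\end{example}

\begin{example}
Let $\Gamma=T\times\Z$, where $T$ is Thompson's group of circle homeomorphisms. It is finitely presented and has the Haagerup property \cite{Fa}, so $\mu$ is an isomorphism. The group $T$ has elements of every finite order. By their rotation numbers, those of order at least $3$ are not conjugate to their inverses. So the four groups $H_s(\Gamma,F^\pm\Gamma)$, $s=0,1$, have infinite-dimensional delocalised parts.

Let $M$ be any closed connected spin psc manifold of dimension at least $13$ with fundamental group $\Gamma$. By (\ref{realchern}) and Theorem~\ref{moduli}, $\pi_k(\Mp(M))\otimes\Q$ is infinite-dimensional for every $k\geq2$.
\end{example}

We close with the limits of the method.
\begin{enumerate}
\item The results of \cite{BERW,ERW} start in dimension $6$, and our multipliers use up $4$ or $6$ further dimensions. We prove nothing for $6\leq d\leq9$. For $10\leq d\leq12$ we obtain only part 2 of Theorem~\ref{main}.
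\item Theorem~\ref{product} and Proposition~\ref{push} are integral, but Proposition~\ref{span} and (\ref{exhaust}) are rational. We make no claim about torsion classes in the image of $\mu$.
\item For fixed $k$, the homological degrees above $n-8$ are not covered. On a fixed $M$ of dimension at least $13$, every class in the rational image of $\mu$ is nevertheless reached after shifting it by periodicity to a large enough $k$.
\end{enumerate}

\appendix

\section{Locality of the index difference}\label{applocal}

We prove Lemma~\ref{local} by the cut-and-paste argument of Bunke \cite{Bu}. It does not use freeness of the action.

Stretch the collar to $\Sigma\times[0,L]$. This is a homotopy of psc families, and the scalar curvature over $S^k$ stays above a constant $\kappa>0$ independent of $L$. The linear extensions over $D^{k+1}$ are still constant outside $P$.

Let $\mathcal D_b$ be the Dirac operator on $Z\sqcup Z'$ for the metric $g_b\sqcup g'_{b_0}$. Let $\mathcal D'_b$ be the one on $Z'\sqcup Z$ for the metric $g'_b\sqcup g_{b_0}$. Constant families contribute nothing, so these two families of operators represent $\alpha(g)$ and $\alpha(g')$.

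Both manifolds consist of the same pieces: a copy of $P$ with metric $g_b$, a copy of $P$ with metric $g_{b_0}$, two collars, $N$ and $N'$. They differ only in which of $N$ and $N'$ is attached to which collar.

Choose a smooth function $\omega:[0,L]\to[0,\pi/2]$ that equals $0$ near $0$ and $\pi/2$ near $L$, with $|\omega'|\leq2/L$. Define a map $\mathcal U$ from spinors on the first manifold to spinors on the second. It is the identity on the two copies of $P$ and on $N$, and minus the identity on $N'$. On the two collars it is
\[
\mathcal U(s_1,s_2)=(\cos\omega\,s_1-\sin\omega\,s_2,\ \sin\omega\,s_1+\cos\omega\,s_2).
\]
At $t=L$ this sends $(s_1,s_2)$ to $(-s_2,s_1)$, so the definitions match. The map $\mathcal U$ is even, Clifford-linear and $\Lambda$-equivariant. It induces a unitary of the Hilbert modules.

The difference $\mathcal U\mathcal D_b\mathcal U^*-\mathcal D'_b$ is a bundle endomorphism supported in the collars, of norm at most $2/L$. Hence the operators
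\[
\mathcal D'_b+u\,(\mathcal U\mathcal D_b\mathcal U^*-\mathcal D'_b),\qquad 0\leq u\leq1,
\]
have compact resolvent. For $b\in S^k$ we have $(\mathcal D_b')^2\geq\kappa/4$, so they are invertible there once $2/L<\sqrt\kappa/2$. This homotopy shows that $\alpha(g)=\alpha(g')$. \qed

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32--33 (1976).

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968).

\bibitem{BZ} N.~B\'arcenas and R.~Zeidler, \emph{Positive scalar curvature and low-degree group homology}, Ann. K-Theory 3 (2018).

\bibitem{BC} P.~Baum and A.~Connes, \emph{Chern character for discrete groups}, in: A f\^ete of topology, Academic Press, 1988.

\bibitem{BK} P.~Baum and M.~Karoubi, \emph{On the Baum--Connes conjecture in the real case}, Q. J. Math. 55 (2004).

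\bibitem{BERW} B.~Botvinnik, J.~Ebert and O.~Randal-Williams, \emph{Infinite loop spaces and positive scalar curvature}, Invent. Math. 209 (2017).

\bibitem{BG} B.~Botvinnik and P.~Gilkey, \emph{The eta invariant and metrics of positive scalar curvature}, Math. Ann. 302 (1995).

\bibitem{BHSW} B.~Botvinnik, B.~Hanke, T.~Schick and M.~Walsh, \emph{Homotopy groups of the moduli space of metrics of positive scalar curvature}, Geom. Topol. 14 (2010).

\bibitem{Bu} U.~Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. 303 (1995).

\bibitem{CWW} P.~Carrillo Rouse, B.~L. Wang and H.~Wang, \emph{Topological $K$-theory for discrete groups and index theory}, arXiv preprint, December 2020.

\bibitem{Ch} V.~Chernysh, \emph{On the homotopy type of the space $\mathcal R^+(M)$}, arXiv preprint, 2004.

\bibitem{EF} J.~Ebert and G.~Frenck, \emph{The Gromov--Lawson--Chernysh surgery theorem}, Bol. Soc. Mat. Mex. 27 (2021).

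\bibitem{ERW} J.~Ebert and O.~Randal-Williams, \emph{Infinite loop spaces and positive scalar curvature in the presence of a fundamental group}, Geom. Topol. 23 (2019).

\bibitem{Fa} D.~Farley, \emph{Proper isometric actions of Thompson's groups on Hilbert space}, Int. Math. Res. Not. (2003).

\bibitem{GL} M.~Gromov and H.~B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

\bibitem{HSS} B.~Hanke, T.~Schick and W.~Steimle, \emph{The space of metrics of positive scalar curvature}, Publ. Math. IH\'ES 120 (2014).

\bibitem{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001).

\bibitem{Hi} N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974).

\bibitem{Le} I.~J. Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. 6 (2013).

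\bibitem{Lu} W.~L\"uck, \emph{Chern characters for proper equivariant homology theories and applications to $K$- and $L$-theory}, J. Reine Angew. Math. 543 (2002).

\bibitem{Ma} M.~Matthey, \emph{The Baum--Connes assembly map, delocalization and the Chern character}, Adv. Math. 183 (2004).

\bibitem{NR} G.~Niblo and L.~Reeves, \emph{Groups acting on CAT(0) cube complexes}, Geom. Topol. 1 (1997).

\bibitem{PS} P.~Piazza and T.~Schick, \emph{Groups with torsion, bordism and rho invariants}, Pacific J. Math. 232 (2007).

\bibitem{St} S.~Stolz, \emph{Manifolds of positive scalar curvature}, in: Topology of high-dimensional manifolds, ICTP Lecture Notes 9, 2002.

\bibitem{Wa} C.~T.~C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971).

\bibitem{Wal} M.~Walsh, \emph{Cobordism invariance of the homotopy type of the space of positive scalar curvature metrics}, Proc. Amer. Math. Soc. 141 (2013).

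\bibitem{WY} S.~Weinberger and G.~Yu, \emph{Finite part of operator $K$-theory for groups finitely embeddable into Hilbert space and the degree of nonrigidity of manifolds}, Geom. Topol. 19 (2015).

\bibitem{XYZ} Z.~Xie, G.~Yu and R.~Zeidler, \emph{On the range of the relative higher index and the higher rho-invariant for positive scalar curvature}, Adv. Math. 390 (2021).

\bibitem{Ze} R.~Zeidler, \emph{Positive scalar curvature and product formulas for secondary index invariants}, J. Topol. 9 (2016).

\end{thebibliography}

\end{document}
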